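\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\res}{\restriction}

\begin{document}

\title{Special Guessing Models and Outer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove, relative to a supercompact cardinal, that $\textsf{IGMP}$ does not imply
the existence of stationarily many special guessing models. This answers a question
of Cox and Krueger. We also prove a dichotomy for models $V \subseteq W$ of
Martin's Maximum with the same cardinals and the same ordinals of cofinality
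$\omega_1$. Either they have the same $\omega_1$-sequences of ordinals, or $W$
contains arbitrarily large sets of ordinals with no infinite subset in $V$.
This is a partial result on a conjecture of Caicedo and Veli\v{c}kovi\'c.
\end{abstract}

\maketitle

Guessing models were isolated by Viale--Weiss \cite{vw} as a source of many
consequences of $\textsf{PFA}$. Cox--Krueger \cite{ck} studied guessing models
which remain guessing after any forcing that preserves $\omega_1$, together with the
principle $\textsf{IGMP}$ asserting that such models form a stationary set.
The two questions which end their paper were later answered by
Krueger \cite{krueger} and by Lambie-Hanson--Stejskalov\'a \cite{lhs}.

A third question appears in \cite[Section 4]{ck}. The indestructible models
constructed there are \emph{special}, meaning that a certain tree of approximations
is special. Is $\textsf{IGMP}$ equivalent to the existence of stationarily many
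special guessing models? The closest earlier result is the theorem of \cite{lhs}
that $\textsf{IGMP}$ follows from a forcing axiom for an almost Suslin tree, and
hence is compatible with a nonspecial Aronszajn tree. That does not by itself separate
the two principles. The tree of approximations depends on a filtration which one
is free to thin out, so what is needed is a failure of specialness on
\emph{every} unbounded set of levels.

Our main result, Theorem 6.1, is that the answer is negative. We construct a model
in which stationarily many guessing models remain guessing in all outer models with
the same $\omega_1$, while the special guessing models are nonstationary.

We then turn to outer models with the same cardinals. By \cite[Theorem 3.9]{ck},
which extends a result of Todor\v{c}evi\'c, indestructible guessing together with
$2^\omega \le \omega_2$ prevents a cardinal preserving extension with no new reals
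from adding subsets of $\omega_1$. Caicedo and Veli\v{c}kovi\'c conjectured a global
form of such rigidity: two models $V \subseteq W$ of $\textsf{MM}$ with the same
cardinals have the same $\omega_1$-sequences of ordinals (see \cite{viale} and
\cite{gt}). Theorem 7.1 shows that if the models also agree about cofinality
$\omega_1$, then the conjecture can only fail drastically. For every $\delta$,
some set of size $\delta$ in $W$ must have finite intersection with every set of size
$\delta$ in $V$. This falls short of settling the conjecture, since we do not exclude
that possibility, and we make the additional assumption on cofinalities.

\bigskip

Section 1 collects background. Section 2 gives a criterion for indestructibility
which does not require a guessing model to be special. In Sections 3 and 4 we
introduce tangled sequences, which obstruct specialness, and prove an iteration
theorem for preserving them. Section 5 contains the main forcing construction, and
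Section 6 the consistency result. Section 7, on outer models of $\textsf{MM}$, can be
read independently.

\section{Preliminaries}

Familiarity with proper forcing and countable support iterations, as in
\cite{abraham}, is assumed. An \emph{outer model} of $V$ is a transitive model of
$\textsf{ZFC}$ which contains $V$ and has the same ordinals. For a countable
$N \prec H(\theta)$, we write $\delta_N := N \cap \omega_1$.

A tree is \emph{branchless} if it has no uncountable chain. Two subsets of a tree are
\emph{incomparable} if every node of one is incomparable with every node of the other.
For $A \subseteq \omega_1$, let $T \res A$ be the set of nodes of $T$ whose height
lies in $A$.

\begin{lemma}
Let $T$ be branchless, and let $\langle a_\xi : \xi < \omega_1 \rangle$ be pairwise
disjoint finite subsets of $T$. Then there is an infinite $I \subseteq \omega_1$ such
that $a_\xi$ and $a_\eta$ are incomparable for all distinct $\xi, \eta \in I$.
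\end{lemma}

\begin{proof}
By \cite{bmr}, every uncountable subfamily contains an incomparable pair.
Now apply the relation $\omega_1 \to (\omega_1,\omega)^2$.
\end{proof}

Following \cite{baumgartner}, a tree $T$ is \emph{special} if there is
$f : T \to \omega$ such that any two nodes $t$ and $u$ lying above a node $s$, with
$f(s) = f(t) = f(u)$, are comparable. We say that a branchless tree $T$ is
\emph{sparsely special} if for some unbounded $A \subseteq \omega_1$, the set
$T \res A$ is a countable union of antichains. The downward closure of an uncountable
chain meets every countable level. So a sparsely special tree remains branchless in
every outer model with the same $\omega_1$.

In Sections 1 and 2, a \emph{model} is a set $N$ of size $\omega_1$, with
$\omega_1 + 1 \subseteq N$, which is either an elementary substructure of some
$H(\theta)$ or a transitive model of $\textsf{ZFC}$ without the power set axiom.
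A set $d \subseteq N$ is \emph{countably approximated by $N$} if $d \cap a \in N$
whenever $a \in N$ is countable in $N$. The model $N$ is \emph{$\omega_1$-guessing} if
every countably approximated $d \subseteq N \cap On$ with
$\sup(d) < \sup(N \cap On)$ has the form $e \cap N$ for some $e \in N$.
It is \emph{indestructibly $\omega_1$-guessing} if this remains true in every generic
extension with the same $\omega_1$. The principle $\textsf{IGMP}$ says that for every
cardinal $\theta \ge \omega_2$, such models are stationary in
$P_{\omega_2}(H(\theta))$. It is enough to check this for all large regular $\theta$
(\cite[Section 3]{ck}).

A \emph{filtration} of $N$ is a $\subseteq$-increasing sequence
$\vec N = \langle N_i : i < \omega_1 \rangle$ with union $N$, where each $N_i$ belongs
to $N$ and is countable in $N$. A model with a filtration is
\emph{internally unbounded}.

We will use the following case of the approximation lemma of Hamkins \cite{hamkins}.

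\begin{lemma}
Suppose that $\mathrm{Add}(\omega)$ forces that $\dot \q$ is countably closed, and let
$g$ be $V$-generic for $\mathrm{Add}(\omega) * \dot \q$. Then every set of ordinals in
$V[g]$ which is countably approximated by $V$ belongs to $V$.
\end{lemma}

\section{Sealed Guessing Models}

We begin with the tree from \cite[Proposition 4.4]{ck}.

\begin{definition}
Let $\vec N$ be a filtration of $N$. The nodes of $T(\vec N)$ are the triples
$(\zeta,i,h)$ such that $\zeta \in N$ is an uncountable ordinal, $i < \omega_1$, and
$h \in N$ is a function from $N_i \cap \zeta$ to $2$. Let
$(\zeta,i,h) < (\zeta',i',h')$ if $\zeta = \zeta'$, $i < i'$, and $h \subseteq h'$.
\end{definition}

For $d \subseteq N \cap \zeta$ with characteristic function $\chi_d$, let
$$
c(\zeta,d) := \{ (\zeta,i,\chi_d \res (N_i \cap \zeta)) : i < \omega_1 \}.
$$
Every element of $N$ which is countable in $N$ is a subset of some $N_i$. Hence $d$ is
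countably approximated by $N$ iff $c(\zeta,d) \subseteq T(\vec N)$. Moreover, every
branch of length $\omega_1$ has the form $c(\zeta,d)$. These observations hold in any
outer model with the same $\omega_1$, and they give the next lemma.

\begin{lemma}
Suppose that $N$ is $\omega_1$-guessing and $\vec N$ is a filtration of $N$. Then
$T(\vec N)$ has at most $\omega_1$ many branches of length $\omega_1$. If $W$ is an
outer model with the same $\omega_1$ which has no new such branch, then $N$ is
$\omega_1$-guessing in $W$.
\end{lemma}

\begin{definition}[\cite{ck}]
An $\omega_1$-guessing model $N$ is \emph{special} if $T(\vec N)$ is special for some
filtration $\vec N$ of $N$. Let $\textsf{SGMP}$ be the statement that for every
cardinal $\theta \ge \omega_2$, the special $\omega_1$-guessing models are stationary
in $P_{\omega_2}(H(\theta))$.
\end{definition}

The following construction is a variant of one in \cite[Section 7]{baumgartner}.
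Let $T$ be a tree of height and size $\omega_1$, and suppose that
$\langle c_\xi : \xi < \eta \rangle$, where $\eta \le \omega_1$, lists its branches of
length $\omega_1$. For $t \in T$, let $o(t)$ be the least $\xi$ with $t \in c_\xi$, or
$\omega_1$ if there is none. Then $s <_T t$ implies $o(s) \le o(t)$. The
\emph{exit tree} of this list is
$$
U := \{ t \in T : o(t) = \omega_1, \ \text{or } o(s) < o(t) \text{ for all } s <_T t \},
$$
with the order inherited from $T$.

\begin{lemma}
The tree $U$ is branchless. If $W$ is an outer model with the same $\omega_1$ in which
$U$ is still branchless, then $W$ has no new branch of $T$ of length $\omega_1$.
\end{lemma}

\begin{proof}
On $c_\xi \cap U$ the function $o$ is strictly increasing and bounded by $\xi$. So
$c_\xi \cap U$ is countable. As every uncountable chain is contained in some $c_\xi$,
$U$ is branchless.

Let $c \in W$ be a new branch of length $\omega_1$. If $o$ takes the value $\omega_1$
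on $c$, then a tail of $c$ lies in $U$. Otherwise $o$ is not eventually constant on
$c$, because $c$ is not any $c_\xi$. So $o$ takes uncountably many values on $c$, and
the first node of $c$ with any given value lies in $U$. In both cases $c \cap U$ is
uncountable.
\end{proof}

\begin{definition}
An $\omega_1$-guessing model $N$ is \emph{sealed} if for some filtration $\vec N$ and
some list of the branches of $T(\vec N)$ of length $\omega_1$, the exit tree is
sparsely special.
\end{definition}

\begin{proposition}
A sealed $\omega_1$-guessing model is $\omega_1$-guessing and sealed in every outer
model with the same $\omega_1$.
\end{proposition}

\begin{proof}
The exit tree remains branchless. By Lemma 2.4, the given list still contains all
branches of length $\omega_1$, and Lemma 2.2 applies.
\end{proof}

The same lemmas show what $\textsf{IGMP}$ adds to ordinary guessing.

\begin{corollary}
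$\textsf{IGMP}$ is equivalent to the conjunction of the following:
\begin{enumerate}
\item for all large regular $\theta$, the internally unbounded $\omega_1$-guessing
models are stationary in $P_{\omega_2}(H(\theta))$;
\item every branchless tree of size $\omega_1$ remains branchless after any forcing
which preserves $\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The forward direction is \cite[Corollary 3.4, Theorem 3.6]{ck}. For the converse,
apply (2) to the exit trees of the models in (1), and use Lemmas 2.2 and 2.4.
\end{proof}

\section{Tangled Sequences}

Let $\vec b = \langle b_\gamma : \gamma < \omega_1 \rangle$ be a sequence of distinct
functions from $\omega_1$ to $2$. The next definition prevents these functions from
being separated from one another by initial segments, however long. A related
invariant for linear orders was studied by Ishiu--Moore \cite{im}.

\begin{definition}
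A countable $N \prec H(\theta)$ with $\vec b \in N$ is \emph{good} if the following
holds. Whenever $E \in N$ is a subset of $\omega_1 \times \omega_1$ which contains a
pair with first coordinate $\delta_N$, there is $(\gamma,\beta) \in E \cap N$ such that
$$
b_\gamma \res \beta \subseteq b_{\delta_N}.
$$
The sequence $\vec b$ is \emph{tangled} if for all large regular $\theta$, every
element of $H(\theta)$ belongs to some good $N \prec H(\theta)$.
\end{definition}

\begin{proposition}
$\Diamond$ implies that there is a tangled sequence.
\end{proposition}

\begin{proof}
Fix a $\Diamond$-sequence $\langle A_\delta : \delta < \omega_1 \rangle$, with
$A_\delta \subseteq \delta^3$, which guesses subsets of $\omega_1^3$. We define
$b_\delta$ by recursion. In all cases $b_\delta(\delta) = 1$ and $b_\delta(\alpha) = 0$
for $\alpha > \delta$, so the functions are distinct. If $\delta$ is zero or a
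successor, let $b_\delta \res \delta$ be constantly $0$.

Let $\delta$ be a limit ordinal, enumerated as $\{ \xi_n : n < \omega \}$. We choose
functions $\emptyset = s_0 \subseteq s_1 \subseteq \cdots$, each of the form
$b_\gamma \res \beta$ with $\gamma, \beta < \delta$. Suppose that $s_n$ is given. If
possible, pick $(\gamma,\beta)$ with $(\xi_n,\gamma,\beta) \in A_\delta$ and
$s_n \subseteq b_\gamma$. Otherwise pick any $\gamma < \delta$ with
$s_n \subseteq b_\gamma$, and let $\beta := 0$. Put
$$
s_{n+1} := b_\gamma \res \max \{ \beta, \xi_n, \dom(s_n) \},
$$
and let $b_\delta \res \delta := \bigcup_n s_n$.

Let $\theta \ge \omega_2$ be regular and $x \in H(\theta)$. Fix a continuous
$\in$-chain $\langle N_\alpha : \alpha < \omega_1 \rangle$ of countable elementary
substructures of $H(\theta)$ with $\vec b, x \in N_0$. List the subsets of
$\omega_1 \times \omega_1$ which belong to its union as
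$\langle E_\xi : \xi < \omega_1 \rangle$. There is a limit ordinal $\delta$ such that
$N_\delta \cap \omega_1 = \delta$, the listed sets in $N_\delta$ are exactly those
with index less than $\delta$, and
$$
A_\delta = \{ (\xi,\gamma,\beta) \in \delta^3 : (\gamma,\beta) \in E_\xi \}.
$$
Suppose that $E_{\xi_n}$ contains a pair with first coordinate $\delta$. We have
$s_n \in N_\delta$ and $s_n \subseteq b_\delta$. By elementarity, some
$(\gamma,\beta) \in E_{\xi_n} \cap N_\delta$ satisfies $s_n \subseteq b_\gamma$. So
such a pair was used to define $s_{n+1}$, and for that pair
$b_\gamma \res \beta \subseteq b_\delta$. Thus $N_\delta$ is good.
\end{proof}

\begin{proposition}
If $\vec b$ is tangled, then no special $\omega_1$-guessing model
$N \prec H(\theta)$ contains $\vec b$. In particular, $\textsf{SGMP}$ fails.
\end{proposition}

\begin{proof}
Suppose that $\vec b \in N$ and that $f$ witnesses that $T(\vec N)$ is special. For
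each $\gamma < \omega_1$ we have $b_\gamma \in N$, so the nodes
$$
t^\gamma_i := (\omega_1, i, b_\gamma \res (N_i \cap \omega_1)), \qquad i < \omega_1,
$$
form a branch. Choose $n_\gamma < \omega$ such that $f(t^\gamma_i) = n_\gamma$ for
uncountably many $i$, and let $i_\gamma$ be the least such $i$. Choose
$\beta_\gamma < \omega_1$ with $N_{i_\gamma} \cap \omega_1 \subseteq \beta_\gamma$.

Let $M$ be a good model containing the function
$\gamma \mapsto (n_\gamma,\beta_\gamma)$, and let $\delta := \delta_M$. The set
$\{ (\gamma,\beta_\gamma) : n_\gamma = n_\delta \}$ is in $M$. So there is
$\gamma < \delta$ with $n_\gamma = n_\delta$ and
$b_\gamma \res \beta_\gamma \subseteq b_\delta$. Then the node $s := t^\gamma_{i_\gamma}$
lies on both branches, and $f(s) = n_\delta$. The branches split above $s$, since
$b_\gamma \ne b_\delta$. Each of them has a node with value $n_\delta$ beyond the
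splitting point. These two nodes are incomparable, which contradicts the choice of $f$.
\end{proof}

\section{Preserving a Tangled Sequence}

Fix a sequence $\vec b$ for this section and the next. The definition below, and the
proof of Theorem 4.3, are modeled on the preservation of nonspecial trees in
\cite[Chapter IX]{shelah} and of Suslin trees in \cite{miyamoto}.

\begin{definition}
A proper forcing poset $\q$ is \emph{$\vec b$-proper} if for all large regular $\theta$
there is $x \in H(\theta)$ with the following property. For every good
$N \prec H(\theta)$ containing $x$ and $\q$, and every $p \in N \cap \q$, there is an
$N$-generic condition $q \le p$ which forces that $N[\dot G]$ is good.
\end{definition}

Suppose that $\vec b$ is tangled and $\q$ is $\vec b$-proper. Any given condition and
name belong to a good model to which the definition applies. It follows that $\vec b$
remains tangled after forcing with $\q$.

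\begin{lemma}
Countable forcing posets and countably closed forcing posets are $\vec b$-proper.
\end{lemma}

\begin{proof}
Let $N$ be good with $\q \in N$, and let $\dot E \in N$ be a name for a subset of
$\omega_1 \times \omega_1$. Say that $r$ \emph{handles} $\dot E$ if either $r$ forces
that no pair in $\dot E$ has first coordinate $\delta_N$, or $r$ forces
$(\gamma,\beta) \in \dot E$ for some $\gamma, \beta < \delta_N$ with
$b_\gamma \res \beta \subseteq b_{\delta_N}$.

Every $p \in N \cap \q$ has an extension in $N$ which handles $\dot E$. To see this,
let $E'$ be the set of pairs which some extension of $p$ forces into $\dot E$. Then
$E' \in N$. If no pair in $E'$ has first coordinate $\delta_N$, then $p$ handles
$\dot E$. Otherwise apply goodness to $E'$, and use elementarity to find the
corresponding extension in $N$.

If $\q$ is countable, then $\q \subseteq N$. So every condition is $N$-generic, and the
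conditions which handle any given name in $N$ are dense. If $\q$ is countably closed,
take a lower bound of a descending sequence in $N \cap \q$ which meets every dense set
in $N$ and handles every such name in $N$.
\end{proof}

\begin{thm}
A countable support iteration of $\vec b$-proper forcing posets is $\vec b$-proper.
\end{thm}

\begin{proof}
Let $\langle \p_\alpha, \dot \q_\xi : \alpha \le \rho, \ \xi < \rho \rangle$ be such an
iteration. Then $\p_\rho$ is proper. Fix a large regular $\theta$. Let
$N \prec H(\theta)$ be good and contain the iteration, together with a sequence of
names for the parameters $x$ of Definition 4.1. Write $\delta := \delta_N$, and call
$q \in \p_\xi$ \emph{suitable} if it is $N$-generic and forces that $N[\dot G_\xi]$ is
good. We prove the following by induction on $\alpha \in N \cap (\rho+1)$.

\begin{quote}
Suppose that $\xi \in N \cap \alpha$, $q \in \p_\xi$ is suitable, and $q$ forces that
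$\dot p \in N \cap \p_\alpha$ and $\dot p \res \xi \in \dot G_\xi$. Then there is a
suitable $q^+ \in \p_\alpha$ with $q^+ \res \xi = q$ which forces that
$\dot p \in \dot G_\alpha$.
\end{quote}

\noindent The theorem is the case $\xi = 0$, $\alpha = \rho$. If $\alpha = \eta + 1$,
first extend $q$ to a suitable condition in $\p_\eta$ by the inductive hypothesis.
Then apply the $\vec b$-properness of $\q_\eta$ to $N[G_\eta]$ and $p(\eta)$.

Let $\alpha$ be a limit ordinal. Fix $\xi = \xi_0 < \xi_1 < \cdots$ in $N$, cofinal in
$\sup(N \cap \alpha)$. Let $\langle D_n : n < \omega \rangle$ list the dense open
subsets of $\p_\alpha$ in $N$. Let $\langle \dot E_n : n < \omega \rangle$ list the
$\p_\alpha$-names in $N$ for subsets of $\omega_1 \times \omega_1$. Starting from
$q_0 := q$ and $\dot p_0 := \dot p$, we define suitable conditions
$q_n \in \p_{\xi_n}$ and names $\dot p_n$ such that $q_n$ forces
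$\dot p_n \in N \cap \p_\alpha$ and $\dot p_n \res \xi_n \in \dot G_{\xi_n}$.

Work in $V[G_{\xi_n}]$, where $q_n \in G_{\xi_n}$. Since $q_n$ is $N$-generic, there is
$p' \le p_n$ in $D_n \cap N$ with $p' \res \xi_n \in G_{\xi_n}$. Let $E'$ be the set of
pairs $(\gamma,\beta)$ for which there is $r \le p'$ in $\p_\alpha$ with
$$
r \res \xi_n \in G_{\xi_n} \quad \text{and} \quad
r \Vdash_{\p_\alpha} (\gamma,\beta) \in \dot E_n .
$$
Then $E' \in N[G_{\xi_n}]$. If no pair in $E'$ has first coordinate $\delta$, let
$p_{n+1} := p'$. Otherwise, since $N[G_{\xi_n}]$ is good, there is
$(\gamma,\beta) \in E' \cap N$ with $b_\gamma \res \beta \subseteq b_\delta$. Let
$p_{n+1}$ be a witness $r$ for this pair in $N[G_{\xi_n}] \cap V = N$. This defines
$\dot p_{n+1}$. Obtain $q_{n+1}$ by applying the inductive hypothesis at $\xi_{n+1}$ to
$q_n$ and $\dot p_{n+1} \res \xi_{n+1}$.

Let $q^+ := \bigcup_n q_n$. As in the proof that properness is preserved, $q^+$ forces
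that every $\dot p_n$ is in $\dot G_\alpha$, and so it is $N$-generic. Suppose that
$q^+ \in G_\alpha$ and $(\delta,\beta') \in \dot E_n^{G_\alpha}$. Some condition in
$G_\alpha$ below $p'$ forces this, so $(\delta,\beta') \in E'$ at step $n$. Therefore
$p_{n+1}$ forces into $\dot E_n$ a pair $(\gamma,\beta) \in N$ with
$b_\gamma \res \beta \subseteq b_\delta$. Hence $N[G_\alpha]$ is good.
\end{proof}

\section{Specializing on a Sparse Set of Levels}

Let $T$ be a branchless tree whose underlying set is a subset of $\omega_1$. The levels
of $T$ may be uncountable. We define a $\vec b$-proper forcing which makes $T$ sparsely
special. It combines the finite specializing functions of \cite{bmr} with
Todor\v{c}evi\'c's method of models as side conditions. The point is to use only levels
which a side condition cannot reach from its own height.

For a countable $N \prec H(\omega_2)$, define
$$
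\varepsilon(N) := \sup \{ h(\delta_N) + 1 : h \in N, \ h : \omega_1 \to \omega_1 \}.
$$
Then $\delta_N < \varepsilon(N) < \omega_1$. If $N \in N'$, where $N'$ is another such
model, then $\varepsilon(N) < \delta_{N'}$ by elementarity.

\begin{definition}
The forcing poset $\s(T)$ consists of the triples $p = (\mathcal N_p, A_p, f_p)$ such
that:
\begin{enumerate}
\item $\mathcal N_p$ is a finite $\in$-chain of countable elementary substructures of
$H(\omega_2)$;
\item $A_p$ is a finite subset of $\omega_1$, disjoint from the interval
$[\delta_N,\varepsilon(N))$ for every $N \in \mathcal N_p$;
\item $f_p$ is a finite partial function from $T \res A_p$ to $\omega$ which takes
different values on distinct comparable nodes.
\end{enumerate}
Conditions are ordered by reverse inclusion in each coordinate.
\end{definition}

Any large enough countable ordinal can be added to $A_p$. Any node of $T \res A_p$ can
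be added to $\dom(f_p)$ by giving it an unused value. So a generic filter yields an
unbounded set $A \subseteq \omega_1^V$ and a partition of $T \res A$ into countably
many antichains.

\begin{lemma}
Let $\theta$ be large, and let $M \prec H(\theta)$ be countable with
$T, \s(T) \in M$. Put $N := M \cap H(\omega_2)$ and $\delta := \delta_M$. Suppose that
$D \in M$ is a subset of $\s(T) \times \omega_1 \times \omega_1$, that
$(q,\delta,\beta) \in D$, and that $N \in \mathcal N_q$. Then there is
$E \subseteq \omega_1 \times \omega_1$ in $M$ such that:
\begin{enumerate}
\item $E$ contains a pair with first coordinate $\delta$;
\item for every $(\gamma,\beta^*) \in E \cap M$ there is
$(r,\gamma,\beta') \in D \cap M$ such that $\beta' \le \beta^*$ and $r$ is compatible
with $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar q := (\mathcal N_q \cap M, A_q \cap \delta, f_q \res M)$, which is a
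condition in $M$. Let $x_1, \ldots, x_k$ list $\dom(f_q) \setminus M$, and define
$$
K := \{ s \in M \cap (T \res A_{\bar q}) : s \le_T x_j \text{ for some } j \}.
$$
Then $K$ is a finite subset of $M$, so $K \in M$. Call a triple
$(r,\gamma,\beta') \in D$ \emph{similar} if
$$
r \le \bar q, \qquad A_r \cap \gamma = A_{\bar q}, \qquad
\dom(f_r) \cap K \subseteq \dom(f_{\bar q}).
$$
The set of similar triples is in $M$ and contains $(q,\delta,\beta)$. Let
$$
a(r,\gamma) := \{ x \in \dom(f_r) : \hgt(x) \ge \gamma \}.
$$
Define $E$ as the set of pairs $(\gamma,\beta^*)$ for which there are similar triples
$(r_l,\gamma,\beta_l)$, for $l = 0, \ldots, k$, such that each $\beta_l \le \beta^*$ and
the sets $a(r_l,\gamma)$ are pairwise incomparable. Then $E \in M$.

We prove (1). If $a(q,\delta)$ is empty, use $k+1$ copies of $(q,\delta,\beta)$. Assume
that it is nonempty. For $\gamma < \omega_1$, let $B_\gamma$ be the set of ordinals
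$$
\min \{ \hgt(x) : x \in a(r,\gamma) \},
$$
where $(r,\gamma,\beta')$ ranges over the similar triples with $a(r,\gamma)$ nonempty.
Let $h(\gamma) := \sup(B_\gamma)$ if $B_\gamma$ is countable, and $h(\gamma) := 0$
otherwise. Then $h \in N$. The heights of the nodes in $a(q,\delta)$ lie in
$A_q \setminus \delta$, so they are at least $\varepsilon(N)$. Thus $B_\delta$ has an
element greater than $h(\delta)$, and so $B_\delta$ is uncountable.

It follows that there are $\omega_1$ many similar triples $(r,\delta,\beta')$ whose
sets $a(r,\delta)$ are nonempty and pairwise disjoint. By Lemma 1.1, $k+1$ of these
sets are pairwise incomparable. This gives (1).

For (2), let $(\gamma,\beta^*) \in E \cap M$, and choose witnesses
$(r_l,\gamma,\beta_l)$ in $M$. For each $j$, the chain $\{ s : s \le_T x_j \}$ meets at
most one of the sets $a(r_l,\gamma)$. So for some $l$, the set $a(r_l,\gamma)$ meets
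none of these $k$ chains. Let $r := r_l$. We check that the coordinatewise union of $r$
and $q$ is a condition.

Every member of $\mathcal N_r$ belongs to $N$. Every member of
$\mathcal N_q \setminus \mathcal N_r$ equals $N$ or has $N$ as an element. So
$\mathcal N_r \cup \mathcal N_q$ is an $\in$-chain. If $N' \in \mathcal N_r$, then
$\varepsilon(N') < \delta$, while $A_q \setminus A_r$ lies at or above $\delta$. If
$N' \in \mathcal N_q \setminus \mathcal N_r$, then
$A_r \subseteq \delta \le \delta_{N'}$. Hence Definition 5.1(2) holds for the union.

Since $\dom(f_r) \subseteq M$ and $f_q \res M \subseteq f_r$, the union $f_r \cup f_q$
is a function. It remains to see that each $y \in \dom(f_r) \setminus \dom(f_{\bar q})$
is incomparable with each $x_j$. The predecessors of $y$ form a countable set in $M$,
so they all belong to $M$, and $x_j \le_T y$ is impossible. If $\hgt(y) \ge \gamma$,
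then $y \not\le_T x_j$ by the choice of $l$. If $\hgt(y) < \gamma$, then
$\hgt(y) \in A_{\bar q}$ and $y \notin K$, so again $y \not\le_T x_j$.
\end{proof}

\begin{thm}
The forcing poset $\s(T)$ is $\vec b$-proper and makes $T$ sparsely special.
\end{thm}

\begin{proof}
Let $M$, $N$, and $\delta$ be as in Lemma 5.2, and let $p \in M \cap \s(T)$. Then
$q_0 := (\mathcal N_p \cup \{ N \}, A_p, f_p)$ is a condition below $p$.

Let $D_0 \in M$ be dense open, and let $q \le q_0$ be in $D_0$. Apply Lemma 5.2 to
$D_0 \times \omega_1 \times \omega_1$. By (1) and elementarity, $E \cap M$ is nonempty.
By (2), some member of $D_0 \cap M$ is compatible with $q$. So $q_0$ is $M$-generic.
This shows that $\s(T)$ is proper, and therefore that it makes $T$ sparsely special.

Assume now that $M$ is good. Let $\dot F \in M$ name a subset of
$\omega_1 \times \omega_1$, and suppose that $q \le q_0$ forces
$(\delta,\beta) \in \dot F$. Apply Lemma 5.2 to
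$$
D := \{ (r,\gamma,\beta') : r \Vdash (\gamma,\beta') \in \dot F \}.
$$
By (1) and goodness, there is $(\gamma,\beta^*) \in E \cap M$ with
$b_\gamma \res \beta^* \subseteq b_\delta$. By (2), some extension of $q$ forces
$(\gamma,\beta') \in \dot F$ for some $\beta' \le \beta^*$. By density, $q_0$ forces
that $M[\dot G]$ is good.
\end{proof}

\section{$\mathsf{IGMP}$ without Special Guessing Models}

\begin{thm}
Suppose that $\kappa$ is supercompact. There is a generic extension in which
$\kappa = \omega_2$ and the following hold:
\begin{enumerate}
\item for every regular $\theta \ge \omega_2$, the sealed $\omega_1$-guessing models
are stationary in $P_{\omega_2}(H(\theta))$;
\item every branchless tree of size $\omega_1$ is sparsely special;
\item for every cardinal $\theta \ge \omega_2$, the special $\omega_1$-guessing models
are nonstationary in $P_{\omega_2}(H(\theta))$.
\end{enumerate}
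In particular, $\textsf{IGMP}$ holds and $\textsf{SGMP}$ fails.
\end{thm}

\begin{proof}
Adding a Cohen subset of $\omega_1$ forces $\Diamond$ and preserves the
supercompactness of $\kappa$. So by Proposition 3.2 we may assume that $V$ contains a
tangled sequence $\vec b$. Fix a Laver function $\ell : \kappa \to V_\kappa$
(\cite{laver}). Let $\p$ be the countable support iteration of length $\kappa$ which
forces at stage $\alpha$ with $\ell(\alpha)$ if this is a $\p_\alpha$-name for a
$\vec b$-proper poset, and with the trivial poset otherwise.

By Theorem 4.3, $\p$ is $\vec b$-proper. It is $\kappa$-c.c., and it collapses all
cardinals strictly between $\omega_1$ and $\kappa$, since countably closed collapses
are $\vec b$-proper. Let $G$ be $V$-generic for $\p$. In $V[G]$ we have
$\kappa = \omega_2$ and $\vec b$ is tangled. So (3) follows from Proposition 3.3.

For (1), fix a regular $\theta \ge \kappa$, let $H := H(\theta)^{V[G]}$, and let
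$F : H^{<\omega} \to H$ be in $V[G]$. We look for a sealed $\omega_1$-guessing model
$N \prec H$ which is closed under $F$.

Let $g_0$ be $V[G]$-generic for $\mathrm{Add}(\omega) * \mathrm{Col}(\omega_1,H)$. In
$V[G][g_0]$ the set $H$ has size $\omega_1$. By properness, every countable subset of
$H$ is covered by a countable subset of $H$ lying in $V[G]$, and that set is an element
of $H$. So $H$ has a filtration $\vec H$. A bounded subset of $\theta$ which is
countably approximated by $H$ is countably approximated by $V[G]$. By Lemma 1.2 it
belongs to $V[G]$, and hence to $H$. Thus $H$ is $\omega_1$-guessing in $V[G][g_0]$.

Using Lemma 2.2, list the branches of $T(\vec H)$ of length $\omega_1$. Let $U$ be a
copy, on a subset of $\omega_1$, of the exit tree of this list. It is branchless by
Lemma 2.4. In $V[G]$, define
$$
\q := \mathrm{Add}(\omega) * \mathrm{Col}(\omega_1,H) * \s(\dot U).
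$$
By Lemma 4.2 and Theorems 4.3 and 5.3, $\q$ is $\vec b$-proper. By Lemmas 2.2 and 2.4,
$\q$ forces that $H$ is $\omega_1$-guessing and sealed.

Let $\dot \q$ be a $\p$-name for this poset. Choose $j : V \to M$ with critical point
$\kappa$ such that $j(\ell)(\kappa) = \dot \q$, and such that $M$ is closed under
$\chi$-sequences and $j(\kappa) > \chi$, for some $\chi$ much larger than $\theta$ and
the size of $\dot \q$. By this closure, $M[G]$ computes $H$ and $\q$ correctly, and the
preceding paragraphs apply in $M[G]$. Therefore $j(\p)$ factors as
$\p * \dot \q * \dot{\mathbb R}$, with $\dot{\mathbb R}$ proper. Force to obtain
$G^* = G * g * K$ generic for $j(\p)$, and extend $j$ to
$$
j : V[G] \to M[G^*].
$$

The model $H$ is $\omega_1$-guessing and sealed in $M[G][g]$. By Proposition 2.6, it is
so in $M[G^*]$. The map $j \res H$ belongs to $M[G^*]$, being definable from
$j \res H(\theta)^V$, $G$, and $G^*$. Let $N := j[H]$. Then $N \prec j(H)$, $N$ is
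closed under $j(F)$, and $N$ has size $\omega_1$.

The map $j \res H$ is an isomorphism onto $N$, and it sends each $a$ which is countable
in $H$ to $j[a]$. So it carries $\vec H$, the tree $T(\vec H)$, its branches, and the
exit tree to the corresponding objects for $N$. Hence $N$ is a sealed
$\omega_1$-guessing model in $M[G^*]$. By the elementarity of $j$, the required model
exists in $V[G]$.

For (2), let $T \in V[G]$ be a branchless tree on $\omega_1$, and repeat the choice of
$j$ with $\q := \s(T)$. Then $j(T) = T$ is sparsely special in $M[G^*]$, and therefore
in $V[G]$. Finally, (1) implies $\textsf{IGMP}$ by Proposition 2.6.
\end{proof}

By Proposition 2.6, the models in (1) are also indestructible in the stronger sense of
\cite{mv}, which refers to all outer models with the same $\omega_1$. So that form of
$\textsf{IGMP}$ does not imply $\textsf{SGMP}$ either.

\section{Outer Models of Martin's Maximum}

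We use three known facts. Under $\textsf{MM}$, for every regular
$\theta \ge \omega_2$ we have $\theta^{\omega_1} = \theta$. Also, for such $\theta$, any
countably many stationary subsets of $\theta \cap \mathrm{cof}(\omega)$ reflect at a
common point of cofinality $\omega_1$. Both results are from \cite{fms}. Third, if
$V \subseteq W$ are models of $\textsf{BPFA}$ with the same $\omega_2$, then every
subset of $\omega_1$ in $W$ belongs to $V$ (\cite{cv}).

\begin{thm}
Suppose that $V$ is an inner model of $W$, that both satisfy $\textsf{MM}$, and that
they have the same cardinals and the same ordinals of cofinality $\omega_1$. Then
exactly one of the following holds:
\begin{enumerate}
\item every $\omega_1$-sequence of ordinals in $W$ belongs to $V$;
\item for every infinite cardinal $\delta$, there is a set of ordinals of size $\delta$
in $W$ whose intersection with every set of size $\delta$ in $V$ is finite.
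\end{enumerate}
\end{thm}

The alternatives are clearly exclusive. That one of them holds follows from
Propositions 7.2 and 7.3. We work in $W$ throughout. By the third fact, every subset of
a set of size $\omega_1$ in $V$ belongs to $V$.

The first proposition is an application of Silver's counting argument.

\begin{proposition}
If every countable set of ordinals belongs to $V$, then (1) holds.
\end{proposition}

\begin{proof}
We show by induction on cardinals $\mu$ that every $B \subseteq \mu$ of size at most
$\omega_1$ is in $V$. This is known for $\mu \le \omega_1$. If $\cf(\mu) > \omega_1$,
then $B$ is bounded in $\mu$. If $\cf(\mu) = \omega$, then $B$ is the union of a
countable sequence of sets in $V$, and this sequence is in $V$.

Suppose that $\cf(\mu) = \omega_1 < \mu$. In $V$, fix a continuous increasing sequence
$\langle \mu_i : i < \omega_1 \rangle$ of singular cardinals cofinal in $\mu$. Since
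$\mu_i^{\omega_1} \le \mu_i^+$, we can also fix in $V$, for each $i$, a list
$\langle y^i_\alpha : \alpha < \mu_i^+ \rangle$ of the subsets of $\mu_i$ of size at
most $\omega_1$. By the inductive hypothesis, $B \cap \mu_i = y^i_{h(i)}$ for some
$h(i) < \mu_i^+$. Any $\mu$ many functions in $\prod_i \mu_i^+$ have an upper bound
modulo bounded sets. So $V$ contains a sequence
$\langle f_\alpha : \alpha < \mu^+ \rangle$ in this product which is strictly increasing
modulo bounded sets.

We claim that for some $\alpha$, $h \le f_\alpha$ on a stationary set. Otherwise fix
injections $e_i : h(i) \to \mu_i$. By Fodor's lemma, for each $\alpha$ the function
$i \mapsto e_i(f_\alpha(i))$ is defined and bounded below $\mu$ on some stationary set.
There are only $\mu$ many partial functions from $\omega_1$ to $\mu$ with bounded
range. So two of the functions $f_\alpha$ agree on an unbounded set, which is
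impossible.

Fix such an $\alpha$, and choose in $V$ injections $e_i' : f_\alpha(i) + 1 \to \mu_i$.
By Fodor's lemma again, $i \mapsto e_i'(h(i))$ is defined and bounded below $\mu$ on a
stationary set $S$. Its restriction to $S$ is in $V$ by the inductive hypothesis. Hence
$h \res S$ is in $V$, and so is $B = \bigcup_{i \in S} y^i_{h(i)}$.
\end{proof}

The next proof draws on three earlier ideas. Viale \cite{viale} obtained covering
properties by reflecting stationary sets taken from the inner model. The final
contradiction is that of Zapletal's proof of Kunen's theorem \cite{zapletal}, which is
also used in \cite{gt}. The study of cardinal preserving embeddings in
\cite{goldberg} suggested looking at singular cardinals whose cofinality is a critical
point.

\begin{proposition}
If some countable set of ordinals is not in $V$, then (2) holds.
\end{proposition}

\begin{proof}
Fix an ordinal $\mu$ with a countable subset which is not in $V$, and fix $\delta$.
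Choose $\lambda > \mu$ with $\aleph_\lambda = \lambda$ and $\cf(\lambda) > \delta$. Let
$\theta := \lambda^+$.

\begin{claim}
There is $Z \subseteq \theta$ of size $\theta$ such that every $\omega$-sequence from
$Z$ belongs to $V$.
\end{claim}

\begin{proof}
In $V$, choose injections $e_\beta : \beta \to \lambda$ for $\beta < \theta$, and let
$$
S(\alpha,\xi) := \{ \beta < \theta : \alpha < \beta, \ e_\beta(\alpha) = \xi \}.
$$
For each $\alpha < \theta$ there is $\xi < \lambda$ such that
$S(\alpha,\xi) \cap \mathrm{cof}(\omega)$ is stationary in $W$. Fix one $\xi$ for which
the set $Z$ of such $\alpha$ has size $\theta$. The sets $S(\alpha,\xi)$, for
$\alpha < \theta$, are pairwise disjoint.

Let $x \subseteq Z$ be countable. There is $\gamma < \theta$ of cofinality $\omega_1$
such that $S(\alpha,\xi) \cap \gamma$ is stationary for all $\alpha \in x$. Choose in
$V$ a club $C \subseteq \gamma$ of order type $\omega_1$. Then
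$\{ \alpha : S(\alpha,\xi) \cap C \ne \emptyset \}$ is a set in $V$ of size at most
$\omega_1$ which contains $x$. So every $\omega$-sequence from $x$ is in $V$.
\end{proof}

Fix a regular $\chi > 2^\theta$, and let $H := H(\chi)^V$. In $V$, choose $N \prec H$ of
size $\omega_2$ which contains $\mu$ and $\lambda$ and is closed under
$\omega$-sequences. A countable subset of $N$ in $W$ lies in a set of size $\omega_1$ in
$V$. So $N$ is closed under $\omega$-sequences in $W$ as well. Define
$$
X := \{ F(z) : F \in N \text{ is a function with domain } ({}^\omega \theta)^V, \
z \in {}^\omega Z \}.
$$
Countably many members of ${}^\omega Z$ can be merged into one by a pairing function on
$\omega$. Together with the closure of $N$, this shows that ${}^\omega X \subseteq X$.
Together with the Tarski--Vaught test, it shows that $X \prec H$. Also
$N \cup Z \subseteq X$.

For any infinite cardinal $a \in X$ and any $\beta \in X \cap a^+$, elementarity gives
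$|X \cap \beta| \le |X \cap a|$. Therefore
\begin{equation}\tag{$*$}
\mathrm{otp}(X \cap a^+) \le |X \cap a|^+.
\end{equation}
In particular $|X \cap \lambda| = \lambda$, since $Z \subseteq X$.

Every countable subset of $X$ is in $V$, so $\mu \not\subseteq X$. Let $\kappa \le \mu$
be the least ordinal in $X$ which is not a subset of $X$. Then $\kappa$ is a limit
ordinal, and $\sigma := X \cap \kappa$ is an ordinal less than $\kappa$. Suppose that
$\xi \in X \cap \lambda$ is an infinite cardinal, and let $a := \xi^{+\kappa}$. Then
$a \in X \cap \lambda$. Since $V$ and $W$ have the same cardinals, elementarity gives
$X \cap a \subseteq \xi^{+\sigma}$. So $|X \cap a| < a$, and by $(*)$ the set
$X \cap a^+$ is bounded in $a^+$.

Using $|X \cap \lambda| = \lambda$ and $\cf(\lambda) > \delta$, choose an increasing
sequence $\langle a_i : i < \delta \rangle$ of cardinals of this form, such that
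$a_0 > \delta$ and $|X \cap a_j| > a_i$ whenever $i < j$. Let
$$
\gamma_i := \sup(X \cap a_i^+).
$$
Then $a_i \le \gamma_i < a_i^+$, so the set $\{ \gamma_i : i < \delta \}$ has size
$\delta$. We show that it is as required.

Suppose that $Y \in V$ has size $\delta$ and contains $\gamma_{i_n}$ for
$i_0 < i_1 < \cdots$. Let $\nu_n := a_{i_n}^+$ and $\nu := \sup_n \nu_n$. The sequence
$\langle \nu_n : n < \omega \rangle$ belongs to $X$, and $|X \cap \nu| = \nu$. So $X$
contains at least $\nu^+$ many $\omega$-sequences from $\nu$. As
$\nu^\omega = \nu^+$, there is in $X$ an injection of $({}^\omega \nu)^V$ into $\nu^+$.
It follows that $X \cap \nu^+$ is unbounded in $\nu^+$.

In $V$, the product $\prod_n \nu_n$ has size $\nu^+$, and any $\nu$ many of its members
have an upper bound modulo finite. So $X$ contains a sequence
$\langle f_\alpha : \alpha < \nu^+ \rangle$ which, in $V$, is increasing and cofinal in
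this product modulo finite. Let $h(n) := \sup(Y \cap \nu_n)$. Then $h$ belongs to the
product as computed in $V$. Hence there is $\alpha \in X \cap \nu^+$ such that
$h(n) < f_\alpha(n)$ for all large $n$. But $f_\alpha(n) \in X \cap \nu_n$ for every
$n$, so $f_\alpha(n) \le \gamma_{i_n} \le h(n)$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $V$ and $W$ be as in Theorem 7.1. Suppose that for some infinite cardinal $\delta$,
every set of ordinals of size $\delta$ in $W$ has an infinite subset which is covered by
a set of size $\delta$ in $V$. Then $V$ and $W$ have the same $\omega_1$-sequences of
ordinals.
\end{corollary}

The hypothesis of the corollary holds when $W$ is a set generic extension of $V$. We
claim no novelty for that case, which is within reach of the methods of \cite{viale}.

\bigskip

The following problems remain open.

\begin{enumerate}
\item Can alternative (2) of Theorem 7.1 occur? If it can, the conjecture of Caicedo
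and Veli\v{c}kovi\'c is false.
\item Does $\textsf{IGMP}$ imply that there are stationarily many sealed guessing
models?
\item Is $\textsf{IGMP} + \neg \textsf{SGMP}$ consistent with $2^\omega > \omega_2$?
\end{enumerate}

\end{document}
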